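\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\bU}{\mathbf U}
\newcommand{\bE}{\mathbf E}
\newcommand{\tC}{\tilde C}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{Planes in cubic fourfolds in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cubic fourfold, plane sextic, $K3$-surface, integral lattice, theta series}
\subjclass[2020]{Primary: 14J35, 14N20; Secondary: 14G17, 14J28}

\begin{document}

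\begin{abstract}
We determine the largest number of planes in a smooth cubic fourfold over every
algebraically closed field. It equals $891$ in characteristic~$2$, $357$ in
characteristic~$3$, and $405$ otherwise. In each characteristic there is a single
extremal cubic: the Clebsch--Segre cubic in characteristic~$3$ and the Fermat cubic in
all other cases.
\end{abstract}

\maketitle

\section{Introduction}

The largest number of linear spaces of middle dimension in a smooth hypersurface is
sensitive to the characteristic~$p$ of the ground field. The standard example is that of
lines on quartic surfaces. The bound $64$ of B.~Segre~\cite{Segre} was proved by S.~Rams
and M.~Sch\"utt~\cite{RS64} for $p\ne2,3$, whereas the maximum is $112$ for $p=3$ and
$60$ for $p=2$, see \cite{RS112,Deg}.

For planes in cubic fourfolds, the complex case was settled by A.~Degtyarev, I.~Itenberg,
and J.\,C.~Ottem~\cite{DIO}. They proved that a smooth complex cubic fourfold with more
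than $350$ planes is the Fermat cubic ($405$ planes), the Clebsch--Segre cubic ($357$
planes), or a certain cubic with $351$ planes. Their proof is a computer aided search in
the Niemeier lattices. In positive characteristic, it is classical that the Fermat cubic
has $891$ planes if $p=2$ (cf.~\cite{Mukai} for this cubic), and the planes defined
over~$\F_2$ have been counted in all cubics over~$\F_2$ in~\cite{AKPW}. We are not aware
of an earlier sharp bound over an algebraically closed field of any characteristic $p>0$.

We solve the problem in all characteristics. Throughout, $\Bbbk$ is an algebraically
closed field of characteristic $p\ge0$.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
The number of planes in a smooth cubic fourfold $X\subset\PP^5_\Bbbk$ is at most
\begin{itemize}
\item $405$ if $p\ne2,3$,
\item $357$ if $p=3$,
\item $891$ if $p=2$.
\end{itemize}
In each case the bound is attained by exactly one cubic up to projective equivalence: the
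Fermat cubic \textup(see \S\ref{s.Fermat}\textup) if $p\ne3$, and the Clebsch--Segre cubic
\textup(see \S\ref{s.CS}\textup) if $p=3$.
\end{theorem}

In characteristic~$3$ we also obtain the classification down to the threshold
of~\cite{DIO}. Call $X$ \emph{supersingular} if its group of $2$-cycles modulo numerical
equivalence has the largest possible rank~$23$.

\begin{theorem}[see \S\ref{proof.3}]\label{th.3}
If $p=3$, the Clebsch--Segre cubic is the only smooth cubic fourfold with more than $350$
planes, and a smooth supersingular cubic fourfold has at most $261$ planes.
\end{theorem}

\begin{remark}
The classification of~\cite{DIO} is used for $p=3$ only. Nothing else in the paper depends
on a machine computation. In particular, we get a proof by hand of the complex bound $405$
and of the uniqueness of the extremal cubic.

If $p\ge5$, a cubic with more than $350$ planes is either supersingular or a reduction of
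one of the three cubics of~\cite{DIO}, see Proposition~\ref{prop.lift}. We do not classify
the non-extremal supersingular cubics with more than $350$ planes for $p\ge5$, nor the
non-extremal cubics for $p=2$.
\end{remark}

The difficulty lies in the supersingular cubics. In characteristic~$0$ the lattice of
algebraic cycles has rank at most~$21$, and this is essential in~\cite{DIO}. In rank~$23$
the planes need not lift, and the linear programming method of~\cite{DGS} gives the bound
$891$, the size of a well known spherical code~\cite{CK}. (A set of $891$ vectors, not
realizable over~$\mathbb C$, also appears in \cite[\S8.1]{DIO}.)

For $p\ne2,3$ we use instead the discriminant sextic of the projection from a plane. This
curve and its theta characteristic go back to C.~Voisin~\cite{Voisin}, see also
\cite{Beauville,Stellari}. Its relation to triples of planes in a $3$-space and to Eckardt
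points is discussed, over~$\mathbb C$, by M.~Hartlieb~\cite{Hartlieb}. The planes meeting
a given one are governed by the nodes and tritangents of the sextic, which we estimate by
the Pl\"ucker and Hurwitz formulas. For a single sextic these estimates are too weak. They
become sufficient when summed over three planes in a $3$-space, once a few extreme cases
are controlled by the $2$- and $3$-adic cohomology of a $K3$-surface. For $p=3$ we bound
the number of planes in a supersingular cubic by means of theta series of level~$3$, and
lift the other cubics to characteristic~$0$.

In \S\ref{S.prelim} we study the lattice of cycles and describe the extremal cubics. The
discriminant sextic is introduced in \S\ref{S.sextic}. The case $p\ne2,3$ occupies
\S\ref{S.Eckardt} and \S\ref{S.noEckardt}, and characteristics $3$ and $2$ are treated in
\S\ref{S.3} and \S\ref{S.2}. The proofs of Theorems \ref{th.main} and~\ref{th.3} are
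assembled in \S\ref{S.proofs}.

\section{Preliminaries}\label{S.prelim}

In this section $p$ is arbitrary. We write $[a]$ for the rank one lattice or quadratic
space with a generator of square~$a$, $\bU$ for the hyperbolic plane, and $nL$ for the
orthogonal sum of $n$ copies of~$L$. Standard facts on $K3$-surfaces can be found
in~\cite{Huybrechts}.

\subsection{Planes and triangles}\label{s.planes}
Let $X\subset\PP^5$ be a smooth cubic, $N$ the number of planes in~$X$, and $M$ the
lattice of $2$-cycles modulo numerical equivalence. One has $\rk M\le b_4(X)=23$. Let
$h\in M$ be the square of the hyperplane class. We use the same letter for a plane and its
class. The normal bundle sequence and the excess intersection formula give
$h^2=P^2=3$, $h\cdot P=1$, and
\[
P\cdot Q=0,\ 1,\ -1
\]
if the planes $P$, $Q$ are disjoint, meet in a point, or meet in a line, respectively. In
particular, distinct planes have distinct classes, and they stay distinct under
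specialization in a smooth family.

Planes meeting in a line are called \emph{adjacent}. The $3$-space spanned by adjacent
planes $P_1,P_2$ cuts on~$X$ a third plane~$P_3$, and $P_1+P_2+P_3=h$. Multiplying by
$P_1$ and $P_2$ shows that $P_3$ is adjacent to both. We call $\{P_1,P_2,P_3\}$ a
\emph{triangle}. For any other plane~$Q$, the equality $h\cdot Q=1$ implies that
\begin{equation}\label{eq.types}
(Q\cdot P_1,Q\cdot P_2,Q\cdot P_3)\ \text{is a permutation of $(1,0,0)$ or $(1,1,-1)$}.
\end{equation}

Let $\delta(P)$ be the number of triangles containing~$P$, so that $P$ is adjacent to
$2\delta(P)$ planes. Let $b(P)$ be the number of planes meeting~$P$ in exactly one point,
and put
\[
\beta(P):=b(P)-2\delta(P).
\]
For a triangle $x=\{P,P',P''\}$ let $r_x:=\frac12(P'-P'')\in M\otimes\Q$. Then $r_x^2=2$
and, by~\eqref{eq.types}, these $\delta(P)$ vectors are orthogonal to $h$, $P$, and each
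other. Hence $\delta(P)\le21$.

\begin{lemma}\label{lem.disjoint}
If $N>123$, then $X$ contains two disjoint planes.
\end{lemma}

\begin{proof}
Suppose that any two planes meet. If there is a triangle, every other plane is adjacent to
one of its members by~\eqref{eq.types}, so $N\le3+3\cdot40$. Otherwise all products of
distinct planes equal~$1$, the planes are linearly independent, and $N\le23$.
\end{proof}

\subsection{The lattice of cycles}\label{s.lattice}
Assume that $X$ contains disjoint planes $P,Q$. We use a classical construction,
see~\cite{Hassett}. Choose coordinates $x=(x_0,x_1,x_2)$, $y=(y_0,y_1,y_2)$ with
$P=\{x=0\}$ and $Q=\{y=0\}$. Then $X=\{f+g=0\}$, where $f$ and $g$ have bidegrees $(1,2)$
and $(2,1)$ in $(x,y)$. Writing the points of $\PP^5$ as $(sx:ty)$, we identify the
blow-up $\tilde X$ of $X$ along $P\cup Q$ with the hypersurface $tf+sg=0$ in a
$\PP^1$-bundle over $P\times Q$. Since $\tilde X$ is smooth, $df$ and $dg$ are independent
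at each point of
\[
R:=\{f=g=0\}\subset P\times Q.
\]
Thus $R$ is a smooth $K3$-surface, and $\tilde X$ is the blow-up of $P\times Q$ along~$R$.
Computing the lattice of $2$-cycles of $\tilde X$ from the two blow-ups, we get
\begin{equation}\label{eq.blowup}
M\oplus2[-1]\cong\bU\oplus[1]\oplus\NS(R)(-1).
\end{equation}

\begin{proposition}\label{prop.M}
Assume that $X$ contains two disjoint planes. Then $M$ is positive definite,
$\rk M=\rk\NS(R)+1$, and $M^\vee/M\cong\NS(R)^\vee/\NS(R)$. The sublattice
$h^\perp\subset M$ is even and has no vectors of square~$2$.
\end{proposition}

\begin{proof}
The first three assertions follow from~\eqref{eq.blowup} and the Hodge index theorem.

On $\tilde X$, let $\eta$ be the hyperplane class of~$X$ and $E_P,E_Q,E$ the exceptional
divisors over $P,Q,R$. The hyperplane classes of the factors $P,Q$ are $H_1=\eta-E_Q$ and
$H_2=\eta-E_P$, and a comparison of the canonical classes gives $E=3\eta-2E_P-2E_Q$. Let
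$r\in h^\perp$, $i:=r\cdot P$, and $j:=r\cdot Q$. The pull-back of~$r$ has products
$-j,0,-i,-2j,-2i$ with $H_1^2,H_1H_2,H_2^2,EH_1,EH_2$. Hence its components on the right
hand side of~\eqref{eq.blowup} are $-iH_1^2-jH_2^2$ and a class $D\in\NS(R)$ with
\[
D\cdot H_1=2j,\qquad D\cdot H_2=2i,\qquad D^2=2ij-r^2.
\]
In particular, $r^2$ is even.

Suppose that $r^2=2$. The projection of~$r$ to the span of $h,P,Q$ has square
$\frac1{21}(8i^2+2ij+8j^2)\le2$. By symmetry we can assume that $i\ge|j|$. Then either
$j=0$ or $(i,j)$ is one of $(1,1)$, $(1,-1)$, $(2,-1)$.

On~$R$, the classes $H_1,H_2$ are nef, their sum is very ample, $H_1^2=H_2^2=2$, and
$H_1\cdot H_2=5$. As $X$ is smooth along~$P$, the linear form $f(\,\cdot\,,y)$ is nonzero
for each $y\in P$. Therefore the irreducible curves contracted by $R\to P$ are pairwise
disjoint lines. By Riemann--Roch, a class of square~$-2$ orthogonal to~$H_1$ is, up to
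sign, one of these lines, so it has $H_2$-degree $\pm1$. This is violated by~$D$ if $j=0$,
and by $D-H_1$, of $H_2$-degree $-3$, if $(i,j)=(1,1)$.

In the last two cases let $D':=D+H_2-H_1$. If $(i,j)=(1,-1)$, then $D'$ has square~$-2$
and degrees $(1,-1)$, so neither $D'$ nor $-D'$ is effective, contradicting Riemann--Roch.
If $(i,j)=(2,-1)$, then $D'$ has square~$0$ and degrees $(1,1)$. It is effective of total
degree~$2$, hence a smooth conic or a sum of two lines, and these have negative square.
\end{proof}

It follows that $N$ is always finite. The product of a plane~$P$ with the sum of all
planes is $3+\beta(P)$. Hence
\begin{equation}\label{eq.triangle}
N=9+\beta(P_1)+\beta(P_2)+\beta(P_3)\quad\text{for each triangle $\{P_1,P_2,P_3\}$}.
\end{equation}
If $N>123$, the Cauchy--Schwarz inequality for $h$ and the sum of all planes reads
$N^2\le3\sum_P(3+\beta(P))$, that is,
\begin{equation}\label{eq.average}
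N\le9+\frac3N\sum_P\beta(P).
\end{equation}

\subsection{The Fermat cubic}\label{s.Fermat}
The cubic $z_0^3+\dots+z_5^3=0$ is smooth for $p\ne3$. It contains the $15\cdot27=405$
planes obtained by grouping the terms in three pairs and setting one linear factor of each
pair to zero. If $p=2$, the equation is that of a nondegenerate Hermitian form
on~$\F_4^6$, and the cubic contains the planes given by its
$(2+1)(2^3+1)(2^5+1)=891$ maximal totally isotropic subspaces.

\subsection{The Clebsch--Segre cubic}\label{s.CS}
Let $e_i$ be the elementary symmetric polynomials in $z_0,\dots,z_6$. We define the
\emph{Clebsch--Segre cubic} over any ring as
\[
Y:=\{e_1=e_3=0\}\subset\PP^6.
\]
Since $\sum z_i^3=3e_3$ modulo~$e_1$, in characteristic~$0$ this is the cubic of
\cite[\S2.6]{DIO}, which has $357$ planes.

Let $p=3$. At a singular point of~$Y$, the derivatives
$\partial e_3/\partial z_i=e_2+z_i^2$ would all be equal, so we could take $z_i=\pm1$.
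Then $e_1=0$ forces five coordinates of one sign and two of the other, whence
$e_3=\pm5\ne0$. Thus $Y$ is smooth and, by specialization, has at least $357$ planes.

\section{Reduction to plane sextics}\label{S.sextic}

In this section $p\ne2$. We fix a plane $P\subset X$ and describe the planes meeting it in
terms of a plane curve. We abbreviate $\delta=\delta(P)$.

\subsection{The discriminant curve}
In coordinates $(x,y)$ such that $P=\{x=0\}$, the equation of~$X$ is
\[
y^{T}A(x)\,y+2B(x)^{T}y+c(x)=0,
\]
where $A$ is a symmetric matrix of linear forms, $B$ is a column of quadratic forms, and
$c$ is a cubic form. The blow-up of $X$ along~$P$ is a quadric surface bundle over the
$x$-plane~$\PP^2$, with matrix and discriminant curve
\[
\mathsf M=\begin{pmatrix}A&B\\B^T&c\end{pmatrix},\qquad C=C_P:=\{\det\mathsf M=0\}.
\]
A line $\ell\subset\PP^2$ defines a hyperplane $\Pi_\ell\supset P$. An \emph{Eckardt
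point} of~$X$ is the vertex of a hyperplane section that is a cone. The next two lemmas
are essentially known over~$\mathbb C$, cf.\ \cite{Voisin,Beauville,Stellari,Hartlieb}. We
give proofs valid for all $p\ne2$.

\begin{lemma}\label{lem.nodes}
The curve $C$ is a sextic with at most nodes. The corank of\/ $\mathsf M$ is~$1$ at its
smooth points and~$2$ at its nodes. The nodes are in bijection with the triangles
containing~$P$.
\end{lemma}

\begin{proof}
At a point $x\in C$, the two partial derivatives of $\mathsf M$ in affine coordinates
restrict to quadratic forms on $\ker\mathsf M(x)$. Since the total space is smooth, they
have no common projective zero. Hence the corank is at most~$2$. The leading term of
$\det\mathsf M$ at~$x$ is, up to a nonzero constant, the determinant of the pencil of
these forms. In corank~$1$ it is a nonzero linear form. In corank~$2$ it is the
discriminant of a base point free pencil of binary quadrics, which has two distinct roots.
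Finally, the corank is~$2$ if and only if the residual quadric is a pair of planes.
\end{proof}

We identify the nodes with the corresponding triangles. Let $\nu\colon\tC\to C$ be the
normalization, possibly disconnected; one has $\deg\omega_{\tC}=18-2\delta$.

\begin{lemma}\label{lem.theta}
Some component of $\tC$ has positive genus. If $C$ contains a line~$\ell$, there is a
constant vector $v\ne0$ such that $Av=0$ and $B^Tv=0$ on~$\ell$. In this case
$X\cap\Pi_\ell$ is a cone with vertex $v\in P$.
\end{lemma}

\begin{proof}
Define a sheaf $\theta$ by the exact sequence
\[
0\to\OO(-2)^3\oplus\OO(-3)\xrightarrow{\ \mathsf M\ }\OO(-1)^3\oplus\OO\to\theta\to0.
\]
It is a torsion free sheaf of rank one on~$C$, and $h^0(\theta)=1$. It is not locally free
at any node, so $\theta=\nu_*\tilde\theta$ for a line bundle $\tilde\theta$. The symmetry
of $\mathsf M$ gives
$\theta\cong\mathcal Ext^1(\theta,\OO(-3))\cong\mathcal Hom(\theta,\omega_C)$, whence
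$\tilde\theta^{2}\cong\omega_{\tC}$ by duality for~$\nu$. Thus $\tilde\theta$ has
degree~$-1$ on each rational component. As it has a section, not all components are
rational.

If $\ell\subset C$ is a line, we get a surjection $\OO(-1)^3\oplus\OO\to\OO_\ell(-1)$ that
kills the image of~$\mathsf M$. It is given by a constant vector of the form $(v,0)$.
\end{proof}

A nodal sextic with $n$ components of geometric genera $g_i$ has $9+n-\sum g_i$ nodes.
This gives the following.

\begin{corollary}\label{cor.delta}
One has $\delta\le12$, with equality only if $C$ is the union of a smooth cubic and three
lines. If $X$ has no Eckardt points, then $C$ contains no lines and $\delta\le10$. In this
case $\delta=10$ only if $C$ is the union of a smooth cubic and an irreducible nodal
cubic, or of a smooth conic and an irreducible binodal quartic. \qed
\end{corollary}

\subsection{Special lines}\label{s.special}
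A plane $Q\subset X$ meeting $P$ in one point projects onto a line $\ell\subset\PP^2$, and
$Q\subset\Pi_\ell$. If a node~$x$ lies on~$\ell$, then $Q$ meets the $3$-space of the
triangle~$x$ in a line, so it is adjacent to a member of this triangle. The converse is
clear. By~\eqref{eq.types},
\begin{equation}\label{eq.Qr}
Q\cdot r_x=\pm1\ \text{ if $x\in\ell$},\qquad Q\cdot r_x=0\ \text{ if $x\notin\ell$}.
\end{equation}
We call a line $\ell\not\subset C$ \emph{special} if it is the image of such a plane. Its
\emph{index} is the number of nodes of~$C$ lying on it.

\begin{lemma}\label{lem.special}
Let $\ell$ be a special line of index~$j$. Then $\det\mathsf M|_\ell$ is a square,
$j\le3$, and $\Pi_\ell$ contains at most $2^j$ planes of~$X$ meeting $P$ in one point.
\end{lemma}

\begin{proof}
Each such plane~$Q$ defines a line in the smooth quadric over the generic point of~$\ell$.
Hence the rulings of this quadric are defined over $\Bbbk(\ell)$, and its discriminant is
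a square. The inequality $j\le3$ is B\'ezout's theorem.

Let $V\subset M\otimes\Q$ be spanned by $h$, $P$, and the $r_x$ with $x\in\ell$.
By~\eqref{eq.Qr},
\[
Q=\tfrac14(h+P)+\tfrac12\sum_{x\in\ell}\epsilon_xr_x+w,\qquad
\epsilon_x=\pm1,\quad w\in V^\perp,\quad w^2=\tfrac12(5-j).
\]
Let $Q'$ be another such plane, with component $w'\in V^\perp$. On the generic quadric,
either $Q-Q'$ is principal or $Q+Q'$ is a hyperplane section. So $Q-Q'$ or $Q+Q'-h$ is a
combination of~$P$ and of components of the quadrics over closed points of~$\ell$. All
these classes lie in~$V$, and therefore $w'=\pm w$.

This leaves $2^{j+1}$ candidate classes. If $j=0$, the two candidates have product~$-2$.
If $j>0$, two candidates that differ in a single sign~$\epsilon_x$ have product~$2$.
Neither value occurs for planes, so at most half of the candidates are planes.
\end{proof}

A line is tangent to at most one branch of a node. Hence, for a special line~$\ell$ of
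index~$j$,
\begin{equation}\label{eq.even}
\nu^*\ell-\sum_{\text{nodes }x\in\ell}\nu^{-1}(x)=2D_\ell,
\end{equation}
where $D_\ell$ is an effective divisor of degree $3-j$ on~$\tC$.

\section{Cubics with an Eckardt point}\label{S.Eckardt}

Here we prove the following statement.

\begin{theorem}\label{th.Eckardt}
Let $p\ne2,3$. If $X$ has an Eckardt point, then $N\le405$, with equality only if $X$ is
the Fermat cubic.
\end{theorem}

\begin{proof}
Let $X\cap\Pi$ be a cone with vertex~$v$. Hyperplane sections of~$X$ have isolated
singularities, so the base of the cone is a smooth cubic surface. Thus $\Pi$ contains
exactly $27$ planes $P_1,\dots,P_{27}$ of~$X$, each adjacent to ten of the others. Any
other plane misses~$v$, since $\Pi$ is the tangent hyperplane at~$v$. It meets $\Pi$ in a
line, which lies in exactly one~$P_i$. By Corollary~\ref{cor.delta},
\[
N=27+\sum_{i=1}^{27}\bigl(2\delta(P_i)-10\bigr)\le27+27\cdot14=405.
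\]

Assume that $N=405$, and let $P$ be any of the~$P_i$. Then $\delta(P)=12$, so $C$ consists
of a smooth cubic and three non-concurrent lines, which we take to be $x_i=0$. Let $v_i$
be the corresponding vectors from Lemma~\ref{lem.theta}. For $i\ne j$, the linear form
$v_i^TAv_j$ is divisible by both $x_i$ and~$x_j$, hence zero. The form $v_i^TAv_i$ is a
multiple of~$x_i$, nonzero because $X$ is smooth at~$v_i$. So the $v_i$ form a basis. As
$B^Tv_i$ is divisible by~$x_i$, rescaling and completing the squares brings the equation
of~$X$ to
\begin{equation}\label{eq.normal}
x_0y_0^2+x_1y_1^2+x_2y_2^2+c(x)=0,\qquad C=\{x_0x_1x_2\,c=0\}.
\end{equation}

A special line can meet a coordinate line only at a node of~$C$. Therefore it either
passes through three points of $\{c=0\}$, one on each coordinate line, or joins a
coordinate vertex to a point of $\{c=0\}$ on the opposite side. There are at most nine
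lines of each kind, of index $3$ and~$2$ respectively. Each coordinate line gives a cone
with $27$ planes, $16$ of which meet $P$ in one point. By Lemma~\ref{lem.special},
\[
\beta(P)\le9\cdot8+9\cdot4+3\cdot16-24=132.
\]
Applying~\eqref{eq.triangle} to a triangle in~$\Pi$ containing~$P$, we see that equality
holds. Thus there are nine special lines of each kind.

The points $(0:1:-\alpha_0)$, $(-\alpha_1:0:1)$, $(1:-\alpha_2:0)$ are collinear if and
only if $\alpha_0\alpha_1\alpha_2=1$. So the three-element sets
$\Sigma_i\subset\Bbbk^\times$ of the values of~$\alpha_i$ on $\{c=0\}$ satisfy
$\Sigma_0\Sigma_1=\Sigma_2^{-1}$. Hence they are cosets of the group of cube roots of
unity, and after rescaling the coordinates
\[
c=x_0^3+x_1^3+x_2^3+\lambda x_0x_1x_2.
\]
On the special line $x_1+x_2=0$, the sextic restricts to
$-x_0^2x_1^2(x_0^2-\lambda x_1^2)$. This must be a square, so $\lambda=0$. Now
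\eqref{eq.normal} is the sum of the three binary cubics $x_i(y_i^2+x_i^2)$. Each has
distinct roots, and so is a sum of two cubes.
\end{proof}

\section{Cubics without Eckardt points}\label{S.noEckardt}

This section is devoted to the proof of the next theorem, whose hypotheses are in force
throughout.

\begin{theorem}\label{th.noEckardt}
Let $p\ne2,3$. If $X$ has no Eckardt points, then $N<405$.
\end{theorem}

\subsection{The Hurwitz and Pl\"ucker inequalities}
Fix a plane~$P$. Let $t_j$ be the number of special lines of index~$j$, and $n_j(x)$ the
number of those passing through a node~$x$. By Lemma~\ref{lem.special},
\begin{equation}\label{eq.b}
b(P)\le t_0+2t_1+4t_2+8t_3,\qquad\text{and clearly}\quad\sum_xn_j(x)=jt_j.
\end{equation}
Since $C$ contains no lines, the projection from a node~$x$ is a finite map $\tC\to\PP^1$
of degree~$4$. It is separable and tame, with total ramification $26-2\delta$.
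By~\eqref{eq.even}, a special line of index~$j$ through~$x$ contributes at least $3-j$.
Hence
\begin{equation}\label{eq.Hurwitz}
2n_1(x)+n_2(x)\le26-2\delta.
\end{equation}

\begin{lemma}\label{lem.Plucker}
If $\delta\ge1$, then $3t_0+t_1\le324-50\delta+2\delta^2$.
\end{lemma}

\begin{proof}
For $z\in\tC$, let $k_z\ge2$ be the order of contact of the branch at~$z$ with its tangent
line. On each component, the generic (and minimal) value of $k_z$ is either $2$ or a power
of~$p$. If it is~$2$, the component is reflexive, i.e., its Gauss map is birational and
biduality holds, see \cite{HK,SV}. The other case would require $p=5$ and $C$ irreducible.
Then, by B\'ezout's theorem, the projection from a node~$x$ could ramify only at the two
points over~$x$. This gives $26-2\delta\le6$, whereas $\delta\le9$ by
Corollary~\ref{cor.delta}.

Thus the dual curve $C^\vee$ is reduced with normalization~$\tC$, and its degree is
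$\deg\omega_{\tC}+12=30-2\delta$. For a parametrized plane branch $(u(t),v(t))$ put
$\kappa:=\min(\ord u',\ord v')$. If the branch of~$C$ at~$z$ is $(t,\varphi(t))$ with
$\ord\varphi=k_z$, then the dual branch is $(\varphi',t\varphi'-\varphi)$, and its
invariant is $\kappa_z=\ord\varphi''$. This is the order of the Wronskian, so
$\sum\kappa_z=3\deg\omega_{\tC}+18=72-6\delta$. For a point $\ell\in C^\vee$, let
$\varepsilon(\ell)$ be the delta invariant of $C^\vee$ at~$\ell$ minus the sum of
$\kappa_z$ over the branches at~$\ell$. By the genus formula,
\[
\sum_\ell\varepsilon(\ell)=\binom{29-2\delta}2-(10-\delta)-(72-6\delta)
=324-50\delta+2\delta^2.
\]
It remains to show that $\varepsilon(\ell)\ge0$ always, and that $\varepsilon(\ell)\ge3$
or $1$ if $\ell$ is special of index $0$ or~$1$, respectively.

Suppose first that $p\ne5$ or that all branches tangent to~$\ell$ have $k_z\le4$. Then the
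dual branches have multiplicity $k_z-1$ and $\kappa_z=k_z-2$. If there are $r$ of them, of
total multiplicity~$m$, then
\[
\varepsilon(\ell)\ge\binom m2-(m-r)=\binom{m-1}2+r-1\ge0.
\]
By~\eqref{eq.even}, a special line of index~$0$ has $(r,m)=(3,3)$, $(2,4)$, or $(1,5)$,
and one of index~$1$ has $r\ge2$ or $m\ge3$. The required bounds follow.

Suppose now that $p=5$ and $k_z\in\{5,6\}$. Then $C^\vee$ has a single branch at~$\ell$,
of multiplicity~$5$. Blowing up a branch of multiplicity~$5$ lowers $\kappa$ by at
most~$5$: if $\ord u=5$ and $v=uv_1$, then $uv_1'=v'-v_1u'$. After $s\ge1$ such blow-ups
we reach a branch of multiplicity $m\le4$, for which $\kappa=m-1$. Hence
$\varepsilon(\ell)\ge10s+\binom m2-(5s+m-1)\ge5$.
\end{proof}

\subsection{The double plane}\label{s.K3}
Let $S$ be the minimal resolution of the double plane branched along~$C$. It is a
$K3$-surface. Let $H$ be the pull-back of a line, $H^2=2$, and let $E_x$ be the
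$(-2)$-curves over the nodes. We use two standard facts:
\begin{enumerate}
\item[(a)] a class in $\NS(S)$ of square $-2$ orthogonal to~$H$ is one of $\pm E_x$;
\item[(b)] for $l=2,3$, the lattice $\NS(S)\otimes\Z_l$ embeds primitively in the
unimodular lattice $H^2(S,\Z_l(1))\cong(3\bU\oplus2\bE_8(-1))\otimes\Z_l$.
\end{enumerate}

The strict transform of a special line~$\ell$ of index~$j$ splits on~$S$ into two
$(-2)$-curves, with $\ell'+\ell''=H-\sum_{x\in\ell}E_x$ and $\ell'\cdot\ell''=3-j$. The
class $v_\ell:=\ell'-\ell''$, defined up to sign, is orthogonal to~$H$ and to all~$E_x$.
Two distinct special lines cannot meet at a smooth point of~$C$, as both would be tangent
there. Consequently, for $\ell_1\ne\ell_2$,
\begin{equation}\label{eq.v}
v_\ell^2=-2(5-j),\qquad
v_{\ell_1}\cdot v_{\ell_2}=\begin{cases}0&\text{if $\ell_1\cap\ell_2$ is a node},\\
\pm2&\text{otherwise}.\end{cases}
\end{equation}

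\begin{lemma}\label{lem.smooth}
If $\delta=0$, then $\beta(P)\le126$.
\end{lemma}

\begin{proof}
This is the relative bound for equiangular lines~\cite{LS}. The Gram matrix~$G$ of the
$t=t_0$ classes $v_\ell$ has rank at most~$21$, so
$(\operatorname{tr}G)^2\le21\operatorname{tr}G^2$. This reads
$100t^2\le21(100t+4t(t-1))$, i.e., $t\le126$.
\end{proof}

\subsection{The type of a triangle}
Let $T=\{P_1,P_2,P_3\}$ be a triangle and $\delta_i:=\delta(P_i)$. For a hyperplane $\Pi$
containing~$T$, let $\mu_i$ be the number of triangles in~$\Pi$, other than~$T$, that
contain~$P_i$. Each plane of $X\cap\Pi$ not in~$T$ is adjacent to one member of~$T$ and
meets each of the other two in a point. Thus $\Pi$ contains $2(\mu_2+\mu_3)$ planes
meeting $P_1$ in one point. If this number is positive, $\Pi$ defines a special line
for~$P_1$ of index $\mu_1+1$, and Lemma~\ref{lem.special} gives $\mu_1\le2$ and
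$\mu_2+\mu_3\le2^{\mu_1}$. Applying this to the smallest of the~$\mu_i$, we find that, up
to order,
\[
(\mu_1,\mu_2,\mu_3)=(0,0,0),\quad(1,0,0),\quad(1,1,1),\quad\text{or}\quad(2,2,2).
\]

Let $u_i$ be the number of hyperplanes of the second kind with $\mu_i=1$, and
$u:=u_1+u_2+u_3$. Let $n_2$ and $n_3$ be the numbers of hyperplanes of the third and
fourth kind. At the node~$T$ of the sextic $C_{P_i}$ we then have
\begin{equation}\label{eq.local}
n_1(T)=u-u_i,\quad n_2(T)=n_2,\quad n_3(T)=n_3,\quad\delta_i=1+u_i+n_2+2n_3,
\end{equation}
and \eqref{eq.Hurwitz} becomes
\begin{equation}\label{eq.24}
2u+3n_2+4n_3\le24.
\end{equation}
Put $\varrho(T):=u+2n_2+3n_3$, and call $T$ \emph{critical} if $(u,n_2,n_3)=(0,8,0)$.

\begin{lemma}\label{lem.15}
If $T$ is not critical, then $\varrho(T)\le15$.
\end{lemma}

\begin{proof}
Suppose that $\varrho\ge16$, and let $m:=n_2+2n_3$. Then $\varrho=u+2m-n_3$,
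and~\eqref{eq.24} reads $2\varrho-m\le24$. Hence $m\ge8$. Since all $\delta_i\le10$,
there are two possibilities:
\begin{itemize}
\item $m=9$ and $(u,n_2,n_3)=(0,5,2)$;
\item $m=8$, all $u_i\le1$, and $n_3=u$, where $1\le u\le3$ as $T$ is not critical.
\end{itemize}
In both cases $n_2\ge2$, $n_3\ge1$, and one of the planes, say $P_1$, has $\delta_1=10$.
Let $C=C_{P_1}$ and let $x$ be the node~$T$. We go through the two cases of
Corollary~\ref{cor.delta}.

Let $C$ be the union of a smooth cubic and a cubic with a node~$o$. By~\eqref{eq.even}, a
special line contains an odd number of the nine common points of the cubics. So the
special lines of index~$2$ pass through~$o$, and those of index~$3$ do not. Thus $n_3=0$
if $x=o$, and $n_2\le1$ otherwise, a contradiction.

Let $C$ be the union of a conic and a binodal quartic. By~\eqref{eq.even}, a special line
contains none or two of the eight nodes on the conic. As $n_2\ge2$, the node $x$ is on the
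conic. Then $n_1(x)=0$, so $u=u_1\le1$ and $(n_2,n_3)=(6,1)$ or $(5,2)$. The special lines
of index~$2$ through~$x$ join it to nodes $y_1,\dots,y_{n_2}$ on the conic. Their classes
$v_1,\dots,v_{n_2}$ are pairwise orthogonal of square~$-6$.

In $H^2(S,\Z_3(1))$, consider the orthogonal complement of~$H$, of the ten exceptional
curves, and of the $n_3$ classes of square~$-4$ given by the special lines of index~$3$
through~$x$. It is unimodular of rank $11-n_3<2n_2$. It contains the~$v_i$, and they span
a totally isotropic subspace modulo~$3$. Hence they are linearly dependent modulo~$3$.
By~(b), after changing signs,
\[
\sum_{i\in I}v_i=3Z\quad\text{for some $I\ne\varnothing$ and $Z\in\NS(S)$}.
\]
Since $Z^2=-\frac23|I|$, we have $|I|=3$ or~$6$. If $|I|=3$, then $Z$ contradicts~(a). If
$|I|=6$, let $y$ be the node on the conic other than $x,y_1,\dots,y_6$. Pulling back the
conic shows that the sum of the eight exceptional curves over it is divisible by~$2$.
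Therefore
\[
Z\equiv\sum_{i=1}^6(H-E_x-E_{y_i})\equiv E_x+E_y\pmod{2\NS(S)}.
\]
The class $\frac12(Z+E_x+E_y)$ has square~$-2$ and again contradicts~(a).
\end{proof}

\begin{lemma}\label{lem.critical}
A plane belongs to at most one critical triangle.
\end{lemma}

\begin{proof}
Otherwise its sextic has exactly nine nodes $x,y,z_1,\dots,z_7$, and all the lines $xy$,
$xz_i$, $yz_i$ are special of index~$2$. Let $a_0$, $a_i$, $b_i$ be their classes
$v_\ell$. In this proof we reverse the sign of the intersection form, so that it is
positive definite on $H^\perp\subset\NS(S)$. The classes $H$, the exceptional curves, and
$a_0,\dots,a_7$ span over~$\Q$ the space
\[
V=[-2]\oplus9[2]\oplus8[6].
\]
By~\eqref{eq.v}, $a_0\cdot b_j=0$ and $a_i\cdot b_j=2s_{ij}$, where $s_{ii}=0$ and
$s_{ij}=\pm1$ for $i\ne j$. Let $s_j\in\Z^7$ be the columns of $(s_{ij})$; one has
$s_j^2=6$. The projections $\bar b_j$ of the $b_j$ to~$V^\perp$ have Gram matrix
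$\frac23G$, where $G_{jj}=3$ and $G_{jk}=-s_j\cdot s_k$ for $j\ne k$. The latter is a sum
of five terms~$\pm1$. As $G$ is semidefinite, either $G_{jk}=\pm1$, or $G_{jk}=\pm3$ and
$\bar b_j=\pm\bar b_k$.

No three of the $\bar b_j$ agree up to sign. Indeed, after changing signs, the three
columns would have pairwise products~$-3$, hence sum zero. But their sum has odd entries.

So four of the $\bar b_j$ have all mutual $G_{jk}=\pm1$. Changing signs, we make the first
row of the corresponding submatrix~$G'$ equal to $(3,1,1,1)$. Then $\det G'=48$ if the
three other entries above the diagonal are all~$1$, $\det G'=0$ if they are all~$-1$, and
$\det G'=32$ otherwise. By~(b), the span $V'$ of~$V$ and these four vectors embeds
over~$\Q_2$ in the space
\[
\Lambda:=3\bU\oplus16[1]
\]
of dimension $22$ and determinant~$-1$.

If $\det G'\ne0$, then $V'$ has dimension~$22$ and determinant $-3$ or $-2$ modulo
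squares. This is impossible, as neither $3$ nor~$2$ is a square in~$\Q_2$.

If $\det G'=0$, then $G'$ is the Gram matrix of four diagonals of the cube $[-1,1]^3$, and
$V'\cong V\oplus3[6]$. By comparing determinants, its complement in~$\Lambda$ is~$[6]$.
Since $4[a]\cong4[1]$ for each positive $a\in\Q$, we get
\[
\Lambda\cong[-2]\oplus9[2]\oplus12[6]\cong\bU\oplus20[1].
\]
Witt cancellation gives $4[1]\cong2\bU$ over~$\Q_2$. But the sum of four squares is
anisotropic over~$\Q_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.noEckardt}}
For a plane~$P$ with $\delta\ge1$, Lemma~\ref{lem.Plucker} and~\eqref{eq.b} give
\[
\beta(P)-132\le\sum_{\text{nodes }x}\Bigl(\frac53n_1(x)+2n_2(x)+\frac83n_3(x)
 +\frac{2\delta-56}3-\frac{24}\delta\Bigr).
\]
Sum over all such planes and collect the three terms belonging to each triangle~$T$.
By~\eqref{eq.local}, we obtain
\[
\sum_{\delta(P)\ge1}\bigl(\beta(P)-132\bigr)\le\sum_T\Phi(T),\qquad
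\Phi(T):=4\varrho(T)-54-24\sum_{i=1}^3\frac1{\delta_i}.
\]
If $T$ is critical, then $\varrho=16$ and all $\delta_i=9$, so $\Phi(T)=2$. Otherwise
$\Phi(T)\le6-\frac{72}{10}=-\frac65$ by Lemma~\ref{lem.15}. By Lemma~\ref{lem.critical},
distinct critical triangles have no plane in common, and each plane of a critical triangle
lies in eight non-critical ones. So there are at least eight times as many non-critical
triangles as critical ones, and $\sum\Phi(T)<0$ unless there are no triangles at all.

The planes with $\delta=0$ have $\beta<132$ by Lemma~\ref{lem.smooth}. Thus the average
of~$\beta$ is less than~$132$. We can assume that $N>123$, and then \eqref{eq.average}
gives $N<9+3\cdot132=405$. \qed

\section{Characteristic three}\label{S.3}

We first bound the number of planes in a supersingular cubic, and then show that the other
cubics lift together with their planes.

\subsection{Supersingular cubics}
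The argument below is modelled on the use of the MacWilliams identities for ternary codes,
cf.\ \cite[Chapter~5]{Ebeling}.

\begin{theorem}\label{th.ss}
If $p=3$ and $\rk M=23$, then $N\le261$.
\end{theorem}

\begin{proof}
We can assume that $N>123$, so that Proposition~\ref{prop.M} applies. The surface~$R$ has
Picard number~$22$. By Artin's theorem~\cite{Artin}, its discriminant group, and hence
$M^\vee/M$, is $(\Z/3)^{2\sigma}$ for an integer~$\sigma$. The lattice $L:=h^\perp$ is
even, positive definite of rank~$22$, and has no vectors of square~$2$. Since
$h\cdot P=1$ for a plane~$P$, we have $\det L=3^{2\sigma+1}$. The dual $L^\vee$ is the
orthogonal projection of~$M^\vee$, so $3L^\vee\subset L$. Thus $L$ has level~$3$.

Therefore, for each $\gamma\in L^\vee$, the series
$\Theta_\gamma:=\sum_{v\in\gamma+L}q^{v^2/2}$ is a modular form of weight~$11$ for
$\Gamma(3)$. The ring of modular forms for $\Gamma(3)$ is freely generated by the theta
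series
\[
\vartheta_0=1+6q+\cdots,\qquad\vartheta_1=3q^{1/3}(1+q+\cdots)
\]
of the root lattice $\mathbf A_2$ and of a nontrivial coset in its dual, see
\cite[Chapters 3 and~5]{Ebeling}. So
\[
\Theta_\gamma=\sum_{i=0}^{11}w_i\,\vartheta_0^{11-i}\vartheta_1^i,
\]
where $w_i=0$ unless $\frac i3\equiv\frac12\gamma^2\bmod\Z$. The Poisson summation formula,
applied to~$L$ and to~$\mathbf A_2$, gives
\[
\sum_iw_i(\vartheta_0+2\vartheta_1)^{11-i}(\vartheta_0-\vartheta_1)^i
=m\sum_{v\in L^\vee}\cos(2\pi\,v\cdot\gamma)\,q^{v^2/2},\qquad m:=3^{5-\sigma}.
\]
Write the last sum as $1+d_1(\gamma)q^{1/3}+d_2(\gamma)q^{2/3}+\cdots$ and put
$d_k:=d_k(0)$, so that $|d_k(\gamma)|\le d_k$. Let $z_i:=22-3i$. Comparing the first three
coefficients, we get
\begin{equation}\label{eq.moments}
\sum w_i=m,\quad\ \sum w_iz_i=\frac m3d_1(\gamma),\quad\
\sum w_i(z_i^2-z_i-22)=\frac{2m}9d_2(\gamma).
\end{equation}

First take $\gamma=0$. Then $i=0,3,6,9$ and $z_i=22,13,4,-5$. We have $w_0=1$, and the
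absence of vectors of square~$2$ means that $66+27w_3=0$. Hence
\[
\sum w_i(z_i-4)(z_i+5)=486w_0+162w_3=90.
\]
By~\eqref{eq.moments}, this says that
\begin{equation}\label{eq.dual}
m(d_2+3d_1+9)=405.
\end{equation}
In particular $m\le45$, and so $m\le27$.

Now take $\gamma=P-\frac13h$ for a plane~$P$. Then $i=1,4,7,10$ and $z_i=19,10,1,-8$. Let
$n$ and $n'$ be the numbers of vectors of square $\frac23$ and $\frac83$ in $\gamma+L$.
Each plane~$Q$ gives a vector $Q-\frac13h$ of the second kind, so $N\le n'$. We have
$n=3w_1$ and $n'=183w_1+81w_4$. Hence
\[
\sum w_i(z_i-1)(z_i+8)=486w_1+162w_4=2n'+40n.
\]
Using \eqref{eq.moments} and then~\eqref{eq.dual}, we conclude that
\begin{align*}
N\le n'+20n&=\frac m9\bigl(d_2(\gamma)+12d_1(\gamma)+63\bigr)\\
&\le\frac m9\bigl(4(d_2+3d_1+9)+27\bigr)=180+3m\le261.\qedhere
\end{align*}
\end{proof}

\subsection{Lifting}
Let $W$ be the ring of Witt vectors of~$\Bbbk$.

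\begin{proposition}\label{prop.lift}
Let $p\ge3$, $N>123$, and $\rk M<23$. Then $X$ lifts to a smooth cubic over~$W$ whose
geometric generic fiber has the same lattice~$M$ and the same number of planes. If
$\rk M=21$, then $\det M$ is prime to~$p$.
\end{proposition}

\begin{proof}
The surface $R$ of \S\ref{s.lattice} has Picard number less than~$22$. By the Tate
conjecture for $K3$-surfaces~\cite{MP}, it has finite height. By
\cite[Corollary~4.2]{LM}, it has a projective lift $\mathcal R$ over~$W$ such that
$\operatorname{Pic}\mathcal R\to\operatorname{Pic}R$ is an isomorphism.

The nef and big classes $H_1$, $H_2$, $2H_1+H_2$, $H_1+2H_2$ have no higher cohomology
on~$R$. So the sections of their lifts form free $W$-modules compatible with reduction.
Hence the embedding $R\subset\PP^2\times\PP^2$ lifts. In each of the bidegrees $(1,2)$ and
$(2,1)$, the restriction of forms to~$\mathcal R$ maps a free module of rank~$18$ to one
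of rank~$17$, so its kernel contains a form that is nonzero modulo~$p$. Up to scalars, $f$
and $g$ are the only forms of these bidegrees vanishing on~$R$. Thus $\mathcal R$ is cut
out by lifts $\tilde f,\tilde g$ of $f,g$, and $\tilde f+\tilde g=0$ is a smooth lift
of~$X$.

The decomposition \eqref{eq.blowup} is compatible with specialization, so the geometric
generic fiber has the same polarized lattice $M\ni h$. In characteristic~$0$, every
algebraic class of square~$3$ and degree~$1$ is the class of a plane
\cite[\S2.4]{DIO}. Hence the specialization of planes is bijective.

Let $\rk M=21$. Then $R$ has Picard number~$20$, hence height~$1$. The crystal
$H^2_{\mathrm{cris}}(R/W)$ is the direct sum of its parts of slopes $0,1,2$,
see~\cite{NO}. The part of slope~$1$ has rank~$20$ and is orthogonal to the other two, so
it is unimodular. It is spanned by the $\Z_p$-lattice of vectors on which Frobenius acts
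as~$p$. The map from $\NS(R)\otimes\Z_p$ to this lattice is injective modulo~$p$ by
\cite[Remarque~3.5]{Deligne}, and so it is an isomorphism. Thus
$\det M=|\det\NS(R)|$ is prime to~$p$.
\end{proof}

\section{Characteristic two}\label{S.2}

The remaining case is covered by the following theorem.

\begin{theorem}\label{th.2}
In any characteristic, $N\le891$. If $p=2$ and $N=891$, then $X$ is the Fermat cubic.
\end{theorem}

\subsection{The bound}
We can assume that $N>123$, so that $M$ is positive definite. The vectors
$\sqrt{3/8}\,(P-\frac13h)$ are unit vectors in $\mathbb R^{22}$ with mutual products
$-\frac12$, $\frac14$, $-\frac18$. We follow~\cite{DGS}. The Gegenbauer polynomials $t$,
$t^2-\frac1{22}$, $t^3-\frac18t$ define positive semidefinite kernels on the sphere, and
\[
\Bigl(t+\frac12\Bigr)\Bigl(t-\frac14\Bigr)\Bigl(t+\frac18\Bigr)
=\Bigl(t^3-\frac t8\Bigr)+\frac38\Bigl(t^2-\frac1{22}\Bigr)+\frac t{32}+\frac1{704}.
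\]
Summation over all ordered pairs of planes gives $\frac{81}{64}N\ge\frac1{704}N^2$, i.e.,
$N\le891$.

\subsection{The case of equality}
Let $p=2$ and $N=891$. Each of the three semidefinite matrices above has total sum zero,
hence all its row sums vanish. So, for each plane~$P$, the numbers $a=2\delta(P)$,
$b=b(P)$, and $c=890-a-b$ satisfy
\[
1-\frac a2+\frac b4-\frac c8=0,\qquad1+\frac a4+\frac b{16}+\frac c{64}=\frac{891}{22}.
\]
Thus $(a,b,c)=(42,336,512)$.

Fix $P=\{x=0\}$. Its $21$ triangles project to $21$ points of the $x$-plane, and
\eqref{eq.Qr} holds with the same proof. The vectors $h,P,r_x$ now form a basis of
$M\otimes\Q$. Hence a plane~$Q$ meeting~$P$ in one point has class
$\frac14(h+P)+\frac12\sum\pm r_x$, the sum running over those of the $21$ points that lie
on the image line of~$Q$. Since $Q^2=3$, there are five such points. As two planes cannot
differ in a single sign, each line is the image of at most $16$ planes. So there are at
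least $336/16=21$ lines, each containing five of the $21$ points.

The part of the equation of $X$ that is linear in~$x$ has the form
\[
A_x(y)=d_0y_0^2+d_1y_1^2+d_2y_2^2+a_0y_1y_2+a_1y_0y_2+a_2y_0y_1,
\]
with linear forms $a_i(x)$, $d_i(x)$. The conic $A_x=0$ is the trace on~$P$ of the
residual quadric over~$x$. So $A_x$ is a product of linear forms at each of the $21$
points, and its half-discriminant
\[
\Delta(x)=d_0a_0^2+d_1a_1^2+d_2a_2^2+a_0a_1a_2
\]
vanishes there. Being a cubic form, $\Delta$ vanishes on the $21$ lines, hence
identically.

We claim that all $a_i=0$. Otherwise, linear changes of $x$ and of~$y$ bring
$(a_0,a_1,a_2)$ to $(x_0,x_1,x_2)$, $(x_0,x_1,0)$, or $(x_0,0,0)$. In the first case, the
monomial $x_0x_1x_2$ survives in~$\Delta$. In the other two, $\Delta=0$ forces $d_0=0$,
and $X$ is singular at the point $y=(1:0:0)$ of~$P$. This proves the claim.

Apply the claim to two disjoint planes $\{x=0\}$ and $\{y=0\}$. It shows that the equation
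of~$X$ has no square free monomials. So it is $\sum m_{ij}z_i^2z_j=0$, where $z=(x,y)$.
The partial derivatives are $\sum_im_{ij}z_i^2$, so the smoothness of~$X$ implies that the
matrix $(m_{ij})$ is invertible. By the Lang--Steinberg theorem, it equals
$(g^{(2)})^Tg$ for some $g\in GL_6(\Bbbk)$, where $g^{(2)}$ is obtained by squaring the
entries of~$g$. In the coordinates $gz$, the cubic is the Fermat one. \qed

\section{Proofs of the main results}\label{S.proofs}

It remains to put the pieces together.

\subsection{Proof of Theorem~\ref{th.3}}\label{proof.3}
The bound for supersingular cubics is Theorem~\ref{th.ss}. Let $p=3$ and $N>350$. Then $X$
is not supersingular, and Proposition~\ref{prop.lift} provides a lift whose geometric
generic fiber has $N$ planes and lattice~$M$. By \cite[Theorem~1.1]{DIO} and the Lefschetz
principle, this fiber is the Fermat cubic, the Clebsch--Segre cubic, or the cubic with
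$351$ planes. By \cite[\S8.1, \S9.1]{DIO}, their transcendental lattices have Gram
matrices
\[
-\begin{pmatrix}6&3\\3&6\end{pmatrix},\qquad
-\begin{pmatrix}2&1\\1&18\end{pmatrix},\qquad
-\begin{pmatrix}6&0\\0&6\end{pmatrix}.
\]
So $\rk M=21$ and $\det M=27$, $35$, or $36$, respectively. Since $\det M$ is prime
to~$3$, the generic fiber is the Clebsch--Segre cubic, and $N=357$.

After a finite extension of~$W$, our lift and the cubic~$Y$ of \S\ref{s.CS} are two smooth
models of the same cubic over a discrete valuation ring. The action of $PGL_6$ on the
scheme of smooth cubic fourfolds is proper over~$\Z$, see
\cite[Th\'eor\`eme~1.7]{Benoist}. Hence their special fibers are projectively equivalent,
that is, $X\cong Y$. Conversely, $Y$ is smooth and has more than $350$ planes by
\S\ref{s.CS}. \qed

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
For $p\ne2,3$, the bound and the uniqueness follow from Theorems \ref{th.Eckardt}
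and~\ref{th.noEckardt}; for $p=2$, they are given by Theorem~\ref{th.2}. In both cases the
Fermat cubic attains the bound, see \S\ref{s.Fermat}. For $p=3$, we have just shown that
the only cubic with more than $350$ planes is~$Y$, and that it has exactly $357$. \qed

\end{document}
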